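\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ul#1{{\underline{#1}}}
\def\mc#1{{\mathcal{#1}}}
\def\mb#1{{\mathbb{#1}}}
\def\mr#1{{\mathrm{#1}}}
\newcommand{\om}{\underline{\omega}}
\newcommand{\Sb}{\overline{S}}
\DeclareMathOperator{\Sym}{Sym}

\title[Generalised \texorpdfstring{$\theta$}{Theta} operators]{Generalised \texorpdfstring{$\theta$}{Theta} operators and the kernel of Verschiebung}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

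\begin{abstract}
We give a short construction of La Porta's generalised theta operators on the closed Ekedahl--Oort strata of unitary Shimura varieties of signature $(n-1,1)$ at a split prime, with short proofs of their properties. Both the geometry of the strata and the behaviour of the operators are read off from a local generator of the kernel of Verschiebung. We determine, on every stratum and in every weight, when the image of a form is divisible by the Hasse invariant. On the one-dimensional stratum, and for symmetric powers, the answer is the criterion stated by La Porta. We show that his criterion is false in general.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $f$ be a modular form $(\mr{mod}\,p)$ of weight $k$. In \cite{katz}, Katz showed by a local computation that the Hasse invariant divides $\theta(f)$ exactly when it divides $f$ or $p$ divides $k$. This fact governs theta cycles, and one wants an analogue of it for every theta operator in higher dimension.

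Such operators were studied on Hilbert modular varieties by Andreatta \& Goren, in \cite{AG}, and on unitary Shimura varieties by de Shalit \& Goren, in \cite{dSG}, and by Eischen, Flander, Ghitza, Mantovan \& McAndrew, in \cite{EFGMM}.

In \cite{LP}, La Porta considered signature $(n-1,1)$ at a split prime. He defined an operator $\theta_r$ on each closed Ekedahl--Oort stratum $\Sb_r$ of positive dimension $n-r$, the operator $\theta_1$ being that of \cite{EFGMM}. His proof has four main steps. A Grothendieck--Messing computation gives the smoothness of $\Sb_r$ and a Kodaira--Spencer isomorphism on it. A lemma on adjugates and filtrations of Schur functors extends $\theta_r$ across $\Sb_{r+1}$. The adjugate of Verschiebung is then analysed along $\Sb_{r+1}$. Finally, a second Grothendieck--Messing computation shows that the partial Hasse invariant $A_r$ has simple zeros. We know of no other proof for $r\geq 2$.

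More recently, in \cite{ortiz}, Ortiz constructed theta operators on the flag spaces of Shimura varieties of Hodge type. For the operator attached to a simple root $\alpha$, in weight $\lambda$, he proved a divisibility criterion involving $\langle\lambda,\alpha^\vee\rangle$. Our criterion for $r=1$ is of this form, and we do not claim that case as new. On the geometric side, the closed strata of the Shimura varieties of \cite{HT} are shown there to be smooth, and Ito constructed Hasse invariants on them in \cite{ito}. See \cite{KLR} for a group-theoretic study of singularities of strata.

Our aim is to replace the four steps above by one local computation with a horizontal line bundle, the kernel of Verschiebung. We obtain the same operators as \cite{LP}, for all the strata and weights considered there.

The statement of \cite[Thm.~1.1]{LP} needs two corrections. The first concerns a misprint: the second weight of the target is printed as $w$, while the construction in \cite[\S6.2]{LP} gives $w-1$. The second is substantial. Point (3) of that theorem asserts, for a form $f$ with components $f_{\ul a}$, that
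\[
\tag{C}\label{C}
A_r\mid\theta_r(f)\quad\Longleftrightarrow\quad\text{for all }\ul a,\ \ A_r\mid f_{\ul a}\ \text{ or }\ p\mid\lvert\ul a\rvert .
\]
We prove \eqref{C} when $r=n-1$ or $k_2=0$. \emph{We do not prove it in general, because it is false.} It fails for every $r\leq n-2$, and already on Picard surfaces no other Hecke-equivariant derivation satisfies it (Section \ref{seccounter}). In its place we prove a necessary and sufficient condition that holds for all $r$ and all weights.

\subsection{Notations and conventions}
Throughout, $E$ is an imaginary quadratic field, $p$ an odd prime split in $E$, $\mb F$ an algebraic closure of $\mb F_p$ and $n\geq3$. The two homomorphisms $\mc O_E\to\mb F$ are $\sigma$ and $\overline\sigma$. For a tuple $\ul a$ we put $\lvert\ul a\rvert=\sum_i a_i$. A \emph{subbundle} of a vector bundle is a subsheaf which is locally a direct summand. The Frobenius pullback $\mc F^{(p)}$ of a vector bundle always carries its canonical connection, for which the sections $x^{(p)}$ are horizontal. References to \cite{LP} are to the arXiv version. We use its definitions, but no result proved in it.

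\subsection{The elliptic case}
Our method is that of \cite{katz}, together with Igusa's idea, from \cite{igusa}, of deducing simple zeros from a differential equation. We recall both in the form that will generalise.

On a modular curve over $\mb F$, choose a local basis $x,e$ of $H^1_{\mr{dR}}$ with $x$ generating the Hodge bundle $\om$. Write $\nabla x\equiv e\otimes\kappa$ modulo $\om$, so that $\kappa$ generates $\Omega^1$. The kernel of Verschiebung is a horizontal line subbundle, with local generator
\[
u=he+bx .
\]
Up to a unit, $h$ is the Hasse invariant, and $b$ is a unit where $h$ vanishes. As $\nabla u$ is a multiple of $u$, we get $dh\equiv-b\kappa$ modulo $h$, so the zeros of $h$ are simple. Projecting $\nabla$ to $\om$ along $u$ gives the connection
\[
Dx=\nabla x-h^{-1}u\otimes\kappa .
\]
Hence $hD$, which is $\theta$, is regular, and $hD(f)\equiv-kb\,f\otimes\kappa$ modulo $h$ for $f$ of weight $k$. This is Katz's criterion.

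\subsection{The Picard case}
\label{secpicard}
For $n=3$ the $\sigma$-component $\om$ of the Hodge bundle has a local basis $x,y$, and $\kappa$ becomes an isomorphism $\om\to\Omega^1$. On the non-ordinary locus $u$ lies in $\om$, and the same formula gives $hD(x)=-u\otimes\kappa(x)$ there. If we identify $\Omega^1$ with $\om$ and multiply, the product $xy$ is sent to $-2u\cdot xy$. On the other hand,
\[
hD(x\wedge y)=-(u\wedge y)\otimes\kappa(x)-(x\wedge u)\otimes\kappa(y)=-(x\wedge y)\otimes\kappa(u),
\]
so a wedge counts only once. On $\Sym^{k_1-k_2}\om\otimes(\det\om)^{k_2}$ the relevant integer is therefore $k_1$, and not $k_1+k_2$. The argument of \cite[\S6.2.3]{LP} counts every factor of a wedge, and this is the source of the error in \eqref{C}.

We now state the general result. On $\Sb_r$ the bundle $\om$ has a subbundle $\om_0$ with quotient $\om_\mu$, and $f_{\ul a}$ denotes the component of $f$ in $\bigotimes_i(\Sym^{k_i-a_i}\om_0\otimes\Sym^{a_i}\om_\mu)\otimes\delta^w$. We write $x_{[i]}$ for a vector $x$ placed in the $i$-th factor, and $\partial_i$ for the derivation replacing $x_{[i]}$ by $x_{[1]}$ for $x\in\om_\mu$. Finally, $u$ is a local generator of the kernel of Verschiebung on $\om_\mu|_{\Sb_{r+1}}$. Precise definitions are in \ref{secaut}, \ref{sechasse} and \ref{secgraded}.

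\begin{theorem}
\label{main}
Let $1\leq r<n$, let $(\ul k,w)$ be an automorphic weight with $k_{n-1}\geq0$, and let $\ul\Delta_r=(p+1,p,\dots,p,1,\dots,1)$ have $r-1$ entries equal to $1$. On $\Sb_r$ there is a first order differential operator
\[
\theta_r\colon\mr{gr}^{\bullet,r}(\om^{\ul k,w})\longrightarrow\mr{gr}^{\bullet,r}(\om^{\ul k+\ul\Delta_r,w-1}),
\]
which satisfies the Leibniz rule and has the following properties.
\begin{enumerate}
\item $\theta_r(A_r)=0$, so $\theta_r$ is $A_r$-linear.
\item $\theta_r$ is Hecke-equivariant.
\item For a section $f=\sum_{\ul a}f_{\ul a}$, we have $A_r\mid\theta_r(f)$ if and only if, for every $\ul a$,
\begin{equation}
\label{crit}
a_1u_{[1]}f_{\ul a}+\sum_{i\geq2}u_{[i]}\,\partial_if_{\ul a}=0\quad\text{on }\Sb_{r+1}.
\end{equation}
\item If $r=n-1$ or $k_2=0$, then \eqref{crit} says that $A_r\mid f_{\ul a}$ or $p\mid\lvert\ul a\rvert$. For any $r$ and $\ul k$, if $f_{\ul a'}=0$ whenever $a_1'>a_1$, then \eqref{crit} says that $A_r\mid f_{\ul a}$ or $p\mid a_1$. In particular, $A_1\mid\theta_1(f)$ if and only if $A_1\mid f$ or $p\mid k_1$.
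\end{enumerate}
\end{theorem}

After passing to the graded pieces of one more filtration, \eqref{C} holds for all strata and weights with $a_1$ in place of $\lvert\ul a\rvert$. This is Corollary \ref{corgraded}.

\section{Unitary Shimura varieties of signature \texorpdfstring{$(n-1,1)$}{(n-1,1)}}

\subsection{Hodge sheaves and the Gauss--Manin connection}
\label{secGM}
Let $\mathbf G$ be the group of unitary similitudes of $\mc O_E^n$ with the form $\mr{diag}(1,\dots,1,-1)$, and let $K$ be a neat level, hyperspecial at $p$. Let $S=S_K$ be the fibre over $\mb F$ of the corresponding PEL moduli scheme, with universal abelian scheme $\mc A$. It is smooth and quasi-projective of dimension $n-1$, see \cite{lan}. The bundle $H=H^1_{\mr{dR}}(\mc A/S)_\sigma$ has rank $n$, and its Hodge subbundle $\om$ has rank $n-1$. We put
\[
\delta=\det H,\qquad Q=H/\om,\qquad\text{so that}\quad Q^{-1}=\det\om\otimes\delta^{-1}.
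\]
We need two standard facts about the Gauss--Manin connection $\nabla$ on $H$.
\begin{itemize}
\item Verschiebung induces a horizontal map $V\colon H\to H^{(p)}$ with image $\om^{(p)}$. Horizontality is the functoriality of $\nabla$, see \cite{KO}; for the image see \cite[Cor.~5.11]{oda}.
\item The linear map $\om\to Q\otimes\Omega^1_S$ induced by $\nabla$ gives an isomorphism $\mr{ks}\colon\om\otimes Q^{-1}\to\Omega^1_S$, the Kodaira--Spencer isomorphism, see \cite[Prop.~2.3.5.2]{lan}.
\end{itemize}
We keep the same symbols for the restrictions of these objects to subschemes of $S$.

\subsection{The automorphic sheaves}
\label{secaut}
We use the classical model of Schur functors by minors, see \cite[Ch.~8]{fulton}. For a vector bundle $W$ of rank $n-1$ on a subscheme of $S$, consider the graded algebra
\[
\mc P(W)=\Sym(W^{\oplus(n-1)})\otimes\bigoplus_{w\in\mb Z}\delta^w=\bigoplus_{\ul k,w}\Big(\bigotimes_{i=1}^{n-1}\Sym^{k_i}W\Big)\otimes\delta^w .
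\]
For a local section $v$ of $W$, let $v_{[i]}$ be its copy in the $i$-th summand, which we call the \emph{$i$-th row}. Let $\mc R(W)\subseteq\mc P(W)$ be the subalgebra generated by $\delta^{\pm1}$ and the minors
\[
[v_1,\dots,v_l]=\det\big((v_j)_{[i]}\big)_{1\leq i,j\leq l},\qquad 1\leq l\leq n-1 .
\]
An \emph{automorphic weight} is a pair $(\ul k,w)\in\mb Z^{n-1}\times\mb Z$ with $k_1\geq\dots\geq k_{n-1}$, and we assume $k_{n-1}\geq0$. The Schur functor $\mb S^{\ul k}(W)$ is the image of $\bigotimes_j\wedge^{l_j}W\to\bigotimes_i\Sym^{k_i}W$, where $\ul l$ is the partition conjugate to $\ul k$ and the map is the product of minors. Thus the part of $\mc R(W)$ of degree $(\ul k,w)$ is $\mb S^{\ul k}(W)\otimes\delta^w$. For $W=\om$ this is the \emph{automorphic sheaf} $\om^{\ul k,w}$, and the product is the usual product of modular forms.

Local trivialisations of $W$ and $\delta$ identify $\mc R(W)\subseteq\mc P(W)$ with the base change of a fixed inclusion of graded $\mb F$-algebras. So this inclusion is a subbundle in each degree, and the fibres of $\mc P(W)$ are integral domains.

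\subsection{Hecke operators}
\label{sechecke}
An element $g\in\mathbf G(\mb A^{p,\infty})$ gives finite \'etale maps $p_1,p_2\colon S_{K\cap gKg^{-1}}\to S_K$ and an $\mc O_E$-linear prime-to-$p$ quasi-isogeny $p_1^\ast\mc A\to p_2^\ast\mc A$. The latter induces an isomorphism
\[
\varphi_g\colon p_2^\ast(H,\om,\nabla,V)\longrightarrow p_1^\ast(H,\om,\nabla,V).
\]
The strata and sheaves below are defined in terms of this quadruple. The Hecke operator on their cohomology is $T_g=\mr{tr}_{p_1}\circ\varphi_g\circ p_2^\ast$.

\section{Ekedahl--Oort stratification}

\subsection{The standard Dieudonn\'e modules}
We recall the description of the strata, from \cite[4.7, 4.9]{moonen} and \cite{VW}; it is made explicit for unitary groups in \cite{wooding}. There are $n$ strata $S_1,\dots,S_n$, all non-empty, and $S_1$ is the ordinary locus. The closure $\Sb_r$, with its reduced structure, is the union of the $S_s$ with $s\geq r$. It is denoted $\Sb_{K,w_r}$ in \cite{LP}. At a point of $S_s(\mb F)$, the fibre of $H$ has a basis $e_1,\dots,e_n$ such that
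\begin{equation}
\label{standard}
\om=\langle e_i: i\neq s\rangle,\qquad Ve_1=0,\qquad Ve_i=e_{i-1}^{(p)}\ \ (1<i\leq s),\qquad Ve_i=e_i^{(p)}\ \ (i>s).
\end{equation}

\subsection{Partial Hasse invariants}
\label{sechasse}
We work on $\Sb_r$. For $0\leq j\leq r$, the map $V^j\colon H\to H^{(p^j)}$ has kernel $\langle e_1,\dots,e_j\rangle$ at every closed point. As $\Sb_r$ is reduced, the image and the kernel $N_j$ of $V^j$ are subbundles. As $V^j$ is horizontal, $N_j$ is stable under $\nabla$. By \eqref{standard}, $N_{r-1}\subseteq\om$. Put
\[
\om_0=N_{r-1},\qquad\om_\mu=\om/\om_0,\qquad H_\mu=H/\om_0,\qquad U=N_r/N_{r-1}.
\]
Then $U$ is a horizontal line subbundle of $H_\mu$. It is the kernel of the horizontal surjection $V\colon H_\mu\to\om_\mu^{(p)}$. Since $\nabla$ preserves $\om_0$, the map $\mr{ks}$ induces
\[
\mr{ks}_r\colon\om_\mu\otimes Q^{-1}\longrightarrow\Omega^1_{\Sb_r}.
\]
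For $r<n$, the \emph{partial Hasse invariant} is
\[
A_r=\det(V\colon\om_\mu\to\om_\mu^{(p)})\in H^0(\Sb_r,(\det\om_\mu)^{p-1}).
\]

The following local notation is used in all the proofs. Choose a generator $t$ of $\det\om_\mu$, a section $e$ of $H_\mu$ lifting a generator $\overline e$ of $Q$, and a generator $u$ of $U$. Write
\begin{equation}
\label{local}
u=he+b,\qquad h\in\mc O_{\Sb_r},\quad b\in\om_\mu .
\end{equation}
Since $V$ identifies $H_\mu/U$ with $\om_\mu^{(p)}$ and $t\wedge u=h\,t\wedge e$, the section $A_r$ is a unit times $ht^{p-1}$. We rescale $u$ so that $A_r=ht^{p-1}$. At a closed point $U$ is spanned by $e_r$, so by \eqref{standard} the zeros of $h$ are the points of $\Sb_{r+1}$. For $x\in\om_\mu$ we put $\kappa(x)=\mr{ks}_r(x\otimes\overline e^{-1})$, which means that $\nabla x$ has image $\overline e\otimes\kappa(x)$ in $Q\otimes\Omega^1_{\Sb_r}$.

\subsection{Smoothness of closures}

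\begin{proposition}
\label{propsmooth}
For every $r$, the scheme $\Sb_r$ is smooth and $\mr{ks}_r$ is an isomorphism. For $r<n$, the zero scheme of $A_r$ is the reduced divisor $\Sb_{r+1}$.
\end{proposition}
\begin{proof}
The first assertion holds for $r=1$ by \ref{secGM}. Assume it for some $r<n$. As $U$ is horizontal, $\nabla u=u\otimes\eta$ for a $1$-form $\eta$. Substituting \eqref{local} and projecting to $Q\otimes\Omega^1_{\Sb_r}$, we find
\[
dh\equiv-\kappa(b)\pmod h .
\]
At a zero of $h$ we have $b=u\neq0$, hence $dh\neq0$. So the zero scheme of $h$ is a smooth divisor. Being reduced, it equals $\Sb_{r+1}$. Its cotangent bundle is the quotient of $\Omega^1_{\Sb_r}|_{\Sb_{r+1}}$ by $dh=-\kappa(u)$, and $\mr{ks}_r$ identifies this quotient with $(\om_\mu/U)\otimes Q^{-1}=(\om/N_r)\otimes Q^{-1}$. This is the first assertion for $r+1$.
\end{proof}

A section of a vector bundle $\mc F$ on $\Sb_r$ is \emph{divisible by $A_r$} if it is $A_r$ times a section of $\mc F\otimes(\det\om_\mu)^{1-p}$. By the proposition, this is the same as vanishing on $\Sb_{r+1}$.

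\section{Generalised splittings and operators}

In this section we fix $1\leq r<n$, work on $\Sb_r$ and prove Theorem \ref{main}. We write $\Omega^1=\Omega^1_{\Sb_r}$. Sections may be taken over any open subset.

\subsection{The graded sheaves}
\label{secgraded}
Put $W=\om_0\oplus\om_\mu$, $\mc P=\mc P(W)$ and $\mc R=\mc R(W)$. The sheaf $\mr{gr}^{\bullet,r}(\om^{\ul k,w})$ is the graded sheaf of the filtration of $\om^{\ul k,w}$ by the number of factors in $\om_0$. A local splitting $\om\cong W$ splits this filtration, and a change of splitting acts trivially on its graded pieces. Hence, canonically,
\[
\mr{gr}^{\bullet,r}(\om^{\ul k,w})=\mc R^{\ul k,w},
\]
the part of $\mc R$ of degree $(\ul k,w)$.

The algebra $\mc P$ has a further grading by tuples $\ul a$, where $a_i$ is the degree in the variables $x_{[i]}$ with $x\in\om_\mu$. The \emph{components} $f_{\ul a}$ of a section $f$ of $\mc R$ are its homogeneous parts for this grading. They are sections of $\mc P$, and need not lie in $\mc R$. Let $\partial_i$ be the $\mc O_{\Sb_r}$-linear derivation of $\mc P$ which sends $x_{[i]}$ to $x_{[1]}$ for $x\in\om_\mu$, and kills the other rows, the variables from $\om_0$, and $\delta$. In particular, $\partial_1f_{\ul a}=a_1f_{\ul a}$.

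Taking minors embeds the line bundles $\det\om_\mu$ and $Q^{-1}=\det W\otimes\delta^{-1}$ in $\mc R$. Their degrees are $((1,\dots,1,0,\dots,0),0)$, with $n-r$ ones, and $((1,\dots,1),-1)$. So $\mr{ks}_r^{-1}$ followed by multiplication is a linear map
\[
\iota\colon(\det\om_\mu)^{p-1}\otimes\Omega^1\longrightarrow\mc R^{\ul\Delta_r,-1},\qquad t^{p-1}\otimes\kappa(x)\longmapsto C\,x_{[1]} .
\]
Here $C=t^{p-1}\overline e^{-1}$ is a local section of $\mc R$ which is non-zero in every fibre.

\subsection{Unit-root splitting}
On the dense open subset $S_r$, where $h$ is a unit, we have $H_\mu=\om_\mu\oplus U$. Let $D$ be the connection on $\om_\mu|_{S_r}$ given by $\nabla$ followed by the projection along $U$. Since $h^{-1}u\equiv e$ modulo $\om_\mu$,
\begin{equation}
\label{D}
hDx=h\nabla x-u\otimes\kappa(x),\qquad x\in\om_\mu .
\end{equation}
Set $D=\nabla$ on $\om_0$ and on $\delta$, and extend $D$ to $\mc P|_{S_r}$ by the Leibniz rule.

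\begin{lemma}
The derivation $A_rD$ extends to $\Sb_r$, and it maps $\mc R$ to $\mc R\otimes(\det\om_\mu)^{p-1}\otimes\Omega^1$.
\end{lemma}
\begin{proof}
Both claims can be checked on generators. The first holds because the right side of \eqref{D} is regular. The second holds because $D[v_1,\dots,v_l]=\sum_j[v_1,\dots,Dv_j,\dots,v_l]$.
\end{proof}

\subsection{Generalised theta operators}
We define $\theta_r$ as the composition
\[
\theta_r\colon\mc P\xrightarrow{\ A_rD\ }\mc P\otimes(\det\om_\mu)^{p-1}\otimes\Omega^1\xrightarrow{\ 1\otimes\iota\ }\mc P\otimes\mc R^{\ul\Delta_r,-1}\longrightarrow\mc P .
\]
It is an $\mb F$-linear derivation of degree $(\ul\Delta_r,-1)$, and by the lemma it preserves $\mc R$. Its restrictions to the sheaves $\mc R^{\ul k,w}$ are the operators of Theorem \ref{main}.

\begin{remark}
The projection along $U$ is $(V|_{\om_\mu})^{-1}\circ V$, the partial unit-root projection of \cite{LP}. There it is applied after the Schur functor, and here before. By the Leibniz rule the two orders give the same connection, so $\theta_r$ is La Porta's operator.
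\end{remark}

\begin{proof}[Proof of Theorem \ref{main}, points (1) and (2)]
(1) The map $V\colon H_\mu\to\om_\mu^{(p)}$ is horizontal and kills $U$. So, on $S_r$, its restriction to $\om_\mu$ is horizontal for $D$, and so is the determinant $t\mapsto h\,t^{(p)}$. As $t^{(p)}$ is horizontal, this says that $Dt=t\otimes dh/h$. Therefore
\[
DA_r=D(ht^{p-1})=t^{p-1}\otimes\big(dh+(p-1)\,dh\big)=0 .
\]

(2) The operator $\theta_r$ is built from $(H,\om,\nabla,V)$ alone, compatibly with \'etale pullback. So it commutes with $p_2^\ast$ and $\varphi_g$. It also commutes with $\mr{tr}_{p_1}$, which \'etale locally is the sum over the sheets of $p_1$.
\end{proof}

\subsection{Restriction to the boundary}

\begin{proposition}
\label{propres}
For every section $f$ of $\mc P$ we have, on $\Sb_{r+1}$,
\[
\theta_r(f)=-C\sum_{i=1}^{n-1}u_{[i]}\,\partial_if .
\]
\end{proposition}
\begin{proof}
On $\Sb_{r+1}$ we have $h=0$ and $u\in\om_\mu$. Both sides are derivations $\mc P\to\mc P|_{\Sb_{r+1}}$. Both kill functions, $\delta$ and the variables from $\om_0$, since $D$ is regular on these. By \eqref{D}, both send $x_{[i]}$ to $-Cu_{[i]}x_{[1]}$ for $x\in\om_\mu$.
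\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, points (3) and (4)]
By Proposition \ref{propsmooth}, divisibility by $A_r$ can be tested in the fibres of $\mc P$ at the points of $\Sb_{r+1}$. These are integral domains, in which $C$ and $u_{[1]}$ are non-zero.

(3) It follows that $A_r\mid\theta_r(f)$ if and only if $\sum_iu_{[i]}\partial_if=0$ on $\Sb_{r+1}$. Each operator $u_{[i]}\partial_i$ adds $(1,0,\dots,0)$ to the degree $\ul a$. So the condition holds for $f$ if and only if it holds for every $f_{\ul a}$, and this is \eqref{crit}.

(4) It suffices to show that the left side of \eqref{crit} is $u_{[1]}f_{\ul a}$ times the stated integer. If $k_2=0$, only the first row occurs and $a_1=\lvert\ul a\rvert$. If $r=n-1$, then $u$ spans $\om_\mu$ on $\Sb_{r+1}$. The derivation $\sum_iu_{[i]}\partial_i$ multiplies each variable $u_{[j]}$ by $u_{[1]}$, so it multiplies $f_{\ul a}$ by $\lvert\ul a\rvert u_{[1]}$.

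For the remaining case, define $\partial_i'$ like $\partial_i$, with the roles of $\om_0$ and $\om_\mu$ exchanged. Let $i\geq2$. The derivation $\partial_i+\partial'_i$ kills every minor, because the minor either has no $i$-th row or acquires two equal rows. Hence $(\partial_i+\partial_i')f=0$. Now $\partial_i'$ preserves $\ul a$, while $\partial_i$ changes it to a tuple $\ul a'$ with $a_1'=a_1+1$. The part of degree $\ul a'$ of this equation gives $\partial_if_{\ul a}=-\partial_i'f_{\ul a'}=0$. So only the first term of \eqref{crit} remains. Finally, if $r=1$, then $\om_0=0$ and $f=f_{\ul k}$.
\end{proof}

This completes the proof of Theorem \ref{main}. We record a form of the criterion which has the shape of \eqref{C} in all cases. Let $F^j\subseteq\mc R^{\ul k,w}$ be the subbundle of those $f$ with $f_{\ul a}=0$ for $k_1-a_1<j$. This filtration is Hecke-stable.

\begin{corollary}
\label{corgraded}
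The operator $\theta_r$ respects the filtrations $F^\bullet$. For a section $f$ of $F^j/F^{j+1}$, we have $A_r\mid\theta_r(f)$ if and only if $A_r\mid f$ or $p$ divides $a_1=k_1-j$.
\end{corollary}
\begin{proof}
The integer $k_1-a_1$ is the degree in the variables $z_{[1]}$ with $z\in\om_0$. It is preserved by $D$ and is not lowered by multiplication, which gives the first claim. Embed $F^j/F^{j+1}$ in $\mc P$ by taking the part of degree $j$ in these variables. By the proof of point (4), the image is killed by $\partial_i$ for $i\geq2$. So Proposition \ref{propres} gives $\theta_r(f)=-(k_1-j)C_0u_{[1]}f$ on $\Sb_{r+1}$, where $C_0$ is obtained from $C$ by setting all $z_{[1]}$ to zero. Since $\om_\mu\neq0$, the section $C_0$ is non-zero in every fibre.
\end{proof}

\section{Counterexamples}
\label{seccounter}

This section is not needed for Theorem \ref{main}. It shows that the change to \eqref{C} is unavoidable. Put $\mc M=\det\om\otimes Q^{-1}$, the automorphic sheaf of weight $((2,\dots,2),-1)$. The polarisation identifies it with the determinant of the full Hodge bundle of $\mc A$, so it is ample on $S$, see \cite[Thm.~7.2.4.1]{lan}.

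\subsection{The operators \texorpdfstring{$\theta_r$}{theta r}}

\begin{proposition}
For every $r\leq n-2$ there is a weight in which \eqref{C} fails for a global section.
\end{proposition}
\begin{proof}
As $\om_\mu$ has rank at least $2$, the sheaf $\mb S^{(p,1,0,\dots,0)}(\om_\mu)\otimes\mc M^{pN}$ is a non-zero subbundle of some $\mc R^{\ul k,w}$. For large $N$ it has a global section $f$ which does not vanish identically on $\Sb_{r+1}$. Locally $f$ is a $p$-th power times a section $f_0$ of $\mb S^{(p,1,0,\dots,0)}(\om_\mu)$. We have $\partial_1f_0=pf_0=0$. For $i\geq2$, the derivation $\partial_i$ kills the minors of vectors in $\om_\mu$, so $\partial_if_0=0$. Hence $A_r\mid\theta_r(f)$, by Proposition \ref{propres}. But some $f_{\ul a}$ is not divisible by $A_r$, and every component has $\lvert\ul a\rvert=p+1+2pN(n-r)$, which is prime to $p$.
\end{proof}

\subsection{Other operators}
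Since \cite[Thm.~1.1]{LP} is an existence statement, one might hope to keep \eqref{C} by changing the operator. The next result excludes all operators of order less than $p$, and so all derivations. Its proof is independent of Proposition \ref{propres}.

\begin{proposition}
Let $n=3$ and $r=1$. Suppose given, in all weights and levels, differential operators $\theta'\colon\om^{\ul k,w}\to\om^{\ul k+\ul\Delta_1,w-1}$ of order less than $p$, which commute with the action of $\mathbf G(\mb A^{p,\infty})$ on the tower of the $S_K$. Then \eqref{C} fails for $\theta'$.
\end{proposition}
\begin{proof}
View $V|_{\om}$ as a section of $\om^\vee\otimes\om^{(p)}=\om\otimes\om^{(p)}\otimes(\det\om)^{-1}$. Its image under $x\otimes y^{(p)}\mapsto xy^p$ is a $\mathbf G(\mb A^{p,\infty})$-invariant section $\phi$ of $\Sym^{p+1}\om\otimes(\det\om)^{-1}$. At a point of $\Sb_2$ the map $V|_{\om}$ has rank one, so $\phi$ does not vanish there. Choose $N\geq1$ and $m\in H^0(S,\mc M^N)$ not identically zero on $\Sb_2$. Then $f=m^p\phi$ has $\ul k=(2pN+p,2pN-1)$, so $A_1\nmid f$ and $p\nmid\lvert\ul k\rvert$. We show that $\theta'(f)=0$.

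An operator of order less than $p$ commutes with $p$-th powers of functions, since $\mr{ad}(s^p)=\mr{ad}(s)^p$. So $\psi=\tau^{-p}\theta'(\tau^p\phi)$ does not depend on the local generator $\tau$ of $\mc M^N$. It is thus a $\mathbf G(\mb A^{p,\infty})$-invariant global section of $\om^{(2p+1,p-1),-1}$, and $\theta'(f)=m^p\psi$.

Let $y\in S_1(\mb F)$, and let $\dagger$ be the Rosati involution of $\mc A_y$. A suitable power $\pi$ of the Frobenius endomorphism of a model of $\mc A_y$ over a finite field acts on $H^1_{\mr{dR}}(\mc A_y)$ as the projection onto $\ker V$ along the Hodge subspace. Choose $\epsilon\in\mc O_E$ with $\sigma(\epsilon)=1$ and $\overline\sigma(\epsilon)=0$, and put $\beta=1-2\epsilon\pi$. It acts on $H^1_{\mr{dR}}(\mc A_y)$ as an involution, so it is an isogeny of degree prime to $p$. On $H_y=\om_y\oplus U_y$ it acts as $(1,-1)$. Its adjoint $\beta^\dagger=1-2\overline\epsilon\pi^\dagger$ commutes with it and acts trivially on $H_y$.

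Thus $\gamma=\beta/\beta^\dagger$ is an $\mc O_E$-linear prime-to-$p$ quasi-isogeny with $\gamma^\dagger\gamma=1$, acting as $1$ on $\om_y$ and as $-1$ on $\delta_y$. Through a full prime-to-$p$ level structure, $\gamma$ defines an element of $\mathbf G(\mb A^{p,\infty})$ which fixes a point of the tower above $y$ and acts on the fibres there as $\gamma$ does. Invariance gives $\psi(y)=-\psi(y)$. As $p$ is odd and $S_1$ is dense, $\psi=0$.
\end{proof}

\end{document}
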